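\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X(\Delta)}
\newcommand{\Hc}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Compressive Identification of Linear Operators:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the identification of a linear operator from one input-output pair when the support region of its spreading function is unknown. Heckel and B\"olcskei showed that stable identification is possible exactly when the support area satisfies $\Delta\le 1/2$. Their proof imports two substantial results: the non-identifiability of operators with support area larger than one, and the existence of finite Gabor systems in general linear position. We give a short proof that imports neither. Necessity follows from an integration by parts and a count of Hermite functions. Sufficiency follows from Parseval's identity and the fact that a polynomial of degree $d$ has at most $d$ roots. The proof covers grids of prime and composite size, the endpoint $\Delta=1/2$, and all tempered distributions as probing signals.
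\end{abstract}

\section{Introduction}

A time-varying channel is measured by sending a probing signal $x$ and recording the response
\begin{equation}
(Hx)(t)=\iint s_H(\tau,\nu)\,x(t-\tau)\,e^{j2\pi\nu t}\,d\nu\,d\tau .
\label{eq:io}
\end{equation}
Whether the response determines the spreading function $s_H$ depends on the area $\Delta$ of its support region. For a known region, the threshold $\Delta=1$ was found by Kailath \cite{Kai} for rectangles and by Bello \cite{Bel} in general, with rigorous proofs in \cite{KP,PW06}. For an unknown region made up of grid cells, Heckel and B\"olcskei \cite[Thm.~2]{HB11} showed that the threshold is $\Delta=1/2$; see also \cite{HB13} and the independent work \cite{PW15}.

The factor of two is easily explained, since the difference of two operators can occupy twice the area. The difficulty lies in two statements that \cite{HB11} takes from the literature:
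\begin{enumerate}
\item[(A)] No probing signal stably identifies all operators supported on a region of area larger than one.
\item[(B)] There is a vector in $\C^L$ such that any $L$ of its $L^2$ cyclic time-frequency shifts are linearly independent.
\end{enumerate}

\paragraph*{Contributions}
We prove the theorem of Heckel and B\"olcskei in full. What is new are the short proofs of (A) for rectangles, which is the only case needed (Lemma~\ref{le:rect}), and of (B) for every $L$ (Lemma~\ref{le:spark}). Beyond calculus and linear algebra, we use only Fourier series and the Hermite basis. For completeness, we also deduce the second result of \cite{HB11}, on almost all operators.

\paragraph*{Relation to previous work}
The proofs of (A) in \cite{KP,PW06} establish time-frequency decay estimates for the responses, expand the responses in a Gaussian Gabor frame, and show that the resulting bi-infinite matrix has no bounded left inverse. Grip, Pfander, and Rashkov \cite{GPR} combine such decay estimates with a density theorem for Gabor molecules. We keep Kailath's idea of counting degrees of freedom, and we use test functions of the same type as \cite{KP}, namely a cutoff times a trigonometric polynomial. The decay estimates, frames, and density theorems are replaced by one exact identity, \eqref{eq:inter} below, together with the familiar device of taking high powers to remove a constant.

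Lawrence, Pfander, and Walnut \cite{LPW} proved (B) for prime $L$ from Chebotarev's theorem on the minors of the Fourier matrix. This is the version cited in \cite{HB11}. Malikiosis \cite{Mal} settled all $L$, and the recent construction \cite{Li} builds on his result. He expands the determinant over ordered partitions, normalizes by a cyclic shift, isolates one monomial by comparing second moments through the rearrangement inequality, and evaluates its coefficient as a product of Vandermonde determinants. Abreu et al.\ \cite{ABHLS} obtained (B) for odd $L$ by complex analysis, from the zeros of theta functions. We use Malikiosis's vector $(\eps^{r^2})_r$ and, like him, rely on the convexity of $r^2$. Instead of expanding the determinant, however, we apply the classical Newton polygon idea to a hypothetical null vector and count roots. This can be viewed as an elementary analog of the zero count in \cite{ABHLS}.

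The periodic impulse train and the reduction to a finite matrix (Lemma~\ref{le:norm}) are due to \cite{PW06,HB11}.

\paragraph*{Notation}
Vectors and matrices are set in boldface, $\mathbf a^H$ is the conjugate transpose of $\mathbf a$, and $j=\sqrt{-1}$. We write $\|\cdot\|$ for the $L^2$ norm of a function and the Euclidean norm of a vector, $\|\cdot\|_\infty$ for the supremum norm, and $|\Gamma|$ for the cardinality of $\Gamma$. The bracket $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product, extended to pairs of a tempered distribution and a Schwartz function.

\section{Problem Formulation}
\label{sec:setup}

We consider operators \eqref{eq:io} whose spreading function lies in $L^2(\R^2)$ and has bounded support, with norm $\|H\|_\Hc:=\|s_H\|$. The operator with spreading function $s$ is denoted by $H_s$. The probing signal $x$ may be any tempered distribution. With $x_{\tau,\nu}(t):=e^{j2\pi\nu t}x(t-\tau)$, the meaning of \eqref{eq:io} is then
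\begin{equation}
\langle H_sx,g\rangle=\iint s(\tau,\nu)\,\langle x_{\tau,\nu},g\rangle\,d\nu\,d\tau
\label{eq:weak}
\end{equation}
for all Schwartz functions $g$. Note that $\langle x_{\tau,\nu},g\rangle$ is a smooth function of $(\tau,\nu)$.

\subsubsection*{Restrictions on the spreading function}
As in \cite{HB11}, support regions are unions of cells from a fixed $L\times L$ grid with cell size $T\times 1/(TL)$, where $T>0$ and $L\ge2$. Measuring time in units of $T$ replaces $s(\tau,\nu)$ by $s(T\tau,\nu/T)$ and multiplies all output norms by the same constant. We therefore take $T=1$. For $\Gamma\subseteq\Sigma:=\{0,\dots,L-1\}^2$, let
\[
M_\Gamma:=\bigcup_{(k,m)\in\Gamma}\big(U+(k,m/L)\big),\quad U:=[0,1)\times[0,1/L).
\]
This region has area $|\Gamma|/L$. Let $\Hc_M$ be the space of operators whose spreading function vanishes outside $M$, and set
\[
\X:=\bigcup_{|\Gamma|/L\le\Delta}\Hc_{M_\Gamma}.
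\]
An operator $H\in\Hc_{M_\Sigma}$ is described by its \emph{cell functions}
\[
s_{k,m}(t,f):=s_H(t+k,f+m/L)\,e^{j2\pi(f+m/L)t}
\]
on $U$. We collect them in a vector $\mathbf s(t,f)$ indexed by $\Sigma$, so that $\|H\|_\Hc^2=\int_U\|\mathbf s\|^2$.

\subsection{Identifiability}

\begin{definition}[\cite{HB11}]
The signal $x$ \emph{stably identifies} a set $\mathcal Q$ of operators if there are constants $0<\alpha\le\beta<\infty$ with
\begin{equation}
\alpha\|H_1-H_2\|_\Hc\le\|H_1x-H_2x\|\le\beta\|H_1-H_2\|_\Hc
\label{eq:stable}
\end{equation}
for all $H_1,H_2\in\mathcal Q$. If such an $x$ exists, $\mathcal Q$ is \emph{stably identifiable}.
\end{definition}

Inequality \eqref{eq:stable} passes to limits in $\Hc_{M_\Sigma}$: the responses converge as distributions by \eqref{eq:weak}, and they are Cauchy in $L^2$ by the upper bound. It thus makes no difference if the spreading functions in $\X$ are required to be smooth, or to lie in Feichtinger's algebra as in \cite{HB13}.

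\section{Main Results}

The attainable support areas are multiples of the cell area $1/L$, so $\X$ depends on $\Delta\ge 0$ only through $\lfloor\Delta L\rfloor$. We state the theorem with this rounding made explicit.

\begin{theorem}[{\cite[Thm.~2]{HB11}}]
\label{th:main}
The set $\X$ is stably identifiable if and only if $\lfloor\Delta L\rfloor\le L/2$. In particular, for $\Delta$ a multiple of the cell area, $\X$ is stably identifiable if and only if $\Delta\le1/2$.
\end{theorem}

For arbitrary real $\Delta$, stable identification is hence possible on every grid if $\Delta\le1/2$, and on no grid with $L\ge1/(\Delta-1/2)$ if $\Delta>1/2$.

Call $H$ \emph{generic} if its nonzero cell functions are linearly independent in $L^2(U)$. This is the meaning of ``almost all'' in \cite{HB11}.

\begin{theorem}[{cf.\ \cite[Thm.~3]{HB11}}]
\label{th:aa}
Let $\Delta<1$. There is an $x$ such that \eqref{eq:stable} holds for every generic $H_1\in\X$ and all $H_2\in\X$, with $\alpha>0$ depending on $H_1$.
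\end{theorem}

Since generic operators are dense in $\X$, Theorem~\ref{th:main} shows that the dependence on $H_1$ cannot be removed when $\lfloor\Delta L\rfloor>L/2$.

\section{Necessity in Theorem \ref{th:main}}

\begin{lemma}
\label{le:rect}
Let $M$ be a rectangle with sides parallel to the axes. If a tempered distribution $x$ stably identifies $\Hc_M$, then $M$ has area at most one.
\end{lemma}

The idea is to choose a spreading function of limited oscillation whose response is orthogonal to many Hermite functions. The raising operator
\[
D:=t-\frac1{2\pi}\,\partial_t
\]
amplifies such a response strongly, while its counterpart on spreading functions cannot do the same.

Recall \cite[Sec.~1.7]{Fol} that the Hermite functions $h_0,h_1,\dots$ are Schwartz functions, form an orthonormal basis of $L^2(\R)$, and satisfy $D^*h_k=\sqrt{k/\pi}\,h_{k-1}$ for $k\ge1$, where $D^*=t+\frac1{2\pi}\partial_t$. For $y\in L^2(\R)$ we therefore have
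\[
|\langle D^ny,h_{k+n}\rangle|^2=\frac{(k+1)\cdots(k+n)}{\pi^n}\,|\langle y,h_k\rangle|^2 .
\]
If also $D^ny\in L^2(\R)$, summing over $k$ shows that
\begin{equation}
y\perp h_0,\dots,h_{N-2}\ \Longrightarrow\ \|D^ny\|\ge(N/\pi)^{n/2}\|y\|.
\label{eq:hermite}
\end{equation}

\begin{IEEEproof}[Proof of Lemma \ref{le:rect}]
Differentiation gives $\partial_\nu x_{\tau,\nu}=j2\pi t\,x_{\tau,\nu}$ and $\partial_tx_{\tau,\nu}=(j2\pi\nu-\partial_\tau)x_{\tau,\nu}$. Integrating by parts in \eqref{eq:weak}, we obtain, for smooth $s$ of compact support,
\begin{equation}
D(H_sx)=H_{Es}\,x,\qquad E:=\frac{j\partial_\nu-\partial_\tau}{2\pi}-j\nu .
\label{eq:inter}
\end{equation}
The differential operator $E$ does not enlarge supports.

Let $W$ be a translate of $[0,a]\times[0,b]$ contained in the interior of $M$. It suffices to show that $ab\le1$. Choose a smooth $\phi$ supported in $M$ with $0\le\phi\le1$ and $\phi=1$ on $W$. For $\lambda$ in the lattice $b^{-1}\Z+ja^{-1}\Z\subset\C$, set
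\[
e_\lambda(\tau,\nu):=(ab)^{-1/2}e^{-j2\pi(\nu\operatorname{Re}\lambda+\tau\operatorname{Im}\lambda)} .
\]
These functions are orthonormal on every translate of $W$. As finitely many translates cover $M$, there is a constant $C$, depending only on $M$ and $W$, such that every finite sum satisfies
\begin{equation}
\Big\|\sum_\lambda v_\lambda e_\lambda\Big\|_{L^2(M)}\le C\|\mathbf v\| .
\label{eq:cover}
\end{equation}

Let $N$ be the number of lattice points with $|\lambda|\le R$, so that $N/(\pi R^2)\to ab$ as $R\to\infty$. A homogeneous system of $N-1$ linear equations in $N$ unknowns has a nonzero solution. Hence there is a unit vector $\mathbf v\in\C^N$ such that
\[
s:=\phi\sum_{|\lambda|\le R}v_\lambda e_\lambda\quad\text{satisfies}\quad H_sx\perp h_0,\dots,h_{N-2}.
\]
Since $\phi=1$ on $W$, we have $\|s\|\ge1$, and so $\|H_sx\|\ge\alpha$.

For every smooth $\psi$ we have $E(e_\lambda\psi)=e_\lambda(\lambda+E)\psi$. The binomial theorem thus gives
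\[
E^ns=\sum_{i=0}^n\binom ni(E^i\phi)\sum_{|\lambda|\le R}\lambda^{n-i}v_\lambda e_\lambda .
\]
Using \eqref{eq:hermite}, then \eqref{eq:inter} with the upper bound in \eqref{eq:stable}, and finally \eqref{eq:cover}, we get
\begin{align*}
\alpha(N/\pi)^{n/2}&\le\|D^nH_sx\|\le\beta\|E^ns\|\\
&\le\beta C\sum_{i=0}^n\binom ni\|E^i\phi\|_\infty R^{n-i}.
\end{align*}
Fix $n$, divide by $R^n$, and let $R\to\infty$. Only the term $i=0$ survives, which leaves $\alpha(ab)^{n/2}\le\beta C$. This holds for every $n$, so $ab\le1$.
\end{IEEEproof}

\begin{IEEEproof}[Necessity in Theorem \ref{th:main}]
Let $\lfloor\Delta L\rfloor>L/2$ and put $K:=\lfloor L/2\rfloor+1$. Then $K\le\Delta L$ and $K\le L$. The rectangle $M=[0,2)\times[0,K/L)$ consists of two columns of $K$ cells each, so every operator in $\Hc_M$ is a difference of two operators in $\X$. A signal that stably identifies $\X$ would therefore stably identify $\Hc_M$. As $M$ has area $2K/L>1$, Lemma~\ref{le:rect} rules this out.
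\end{IEEEproof}

\section{Sufficiency in Theorem \ref{th:main}}
\label{sec:suff}

For a parameter $\eps$, let $(c_n)_{n\in\Z}$ be the $L$-periodic sequence with $c_r=\eps^{r^2}$ for $0\le r<L$. We probe with
\begin{equation}
x(t)=\sum_{n\in\Z}c_n\,\delta(t-n).
\label{eq:probe}
\end{equation}
Let $\omega:=e^{j2\pi/L}$, and define the $L\times L^2$ matrix $\mathbf A$ by
\[
[\mathbf A]_{p,(k,m)}:=c_{p-k}\,\omega^{pm},\qquad 0\le p<L,\quad(k,m)\in\Sigma .
\]
Write $\mathbf A_\Gamma$ for the submatrix of the columns indexed by $\Gamma$. The first lemma is an instance of Parseval's identity; the computation is in the appendix.

\begin{lemma}
\label{le:norm}
For $x$ in \eqref{eq:probe} and all $H\in\Hc_{M_\Sigma}$,
\[
\|Hx\|^2=\frac1L\int_U\|\mathbf A\mathbf s(t,f)\|^2\,d(t,f).
\]
\end{lemma}

\begin{lemma}
\label{le:spark}
For every $\Gamma\subseteq\Sigma$ with $|\Gamma|=L$, the determinant of $\mathbf A_\Gamma$ is a nonzero polynomial in $\eps$.
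\end{lemma}

\begin{IEEEproof}
Suppose not. The rows of $\mathbf A_\Gamma$ are then dependent over the field $\C(\eps)$. Clearing denominators, we find polynomials $a_0(\eps),\dots,a_{L-1}(\eps)$, not all zero, with $\sum_pa_pc_{p-k}\omega^{pm}=0$ for all $(k,m)\in\Gamma$. Extend $a_n$ to an $L$-periodic sequence. For $k\in\Z$, let $\ell_k$ be the number of $m$ with $(k\bmod L,m)\in\Gamma$. By periodicity of the summands,
\begin{equation}
\sum_{n=k}^{k+L-1}a_n(\eps)\,\eps^{(n-k)^2}z^n=0
\label{eq:roots}
\end{equation}
holds identically in $\eps$ for $\ell_k$ distinct nonzero numbers $z=\omega^m$.

Let $u_n$ be the order of vanishing of $a_n$ at $\eps=0$, with $u_n=\infty$ if $a_n=0$. Among the integers $n\ge k$ that minimize
\[
u_n+(n-k)^2,
\]
let $p_k$ be the smallest and $q_k$ the largest. Because $u_n$ is $L$-periodic, we have $q_k<k+L$ and $p_{k+L}=p_k+L$. The coefficient of the lowest power of $\eps$ on the left of \eqref{eq:roots} is thus $z^{p_k}$ times a polynomial in $z$ of degree exactly $q_k-p_k$. This polynomial has at least $\ell_k$ roots, so
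\begin{equation}
\ell_k\le q_k-p_k .
\label{eq:count}
\end{equation}

Next, we claim that
\begin{equation}
q_k\le p_{k+1}.
\label{eq:mono}
\end{equation}
Indeed, passing from $k$ to $k+1$ lowers $u_n+(n-k)^2$ by $2(n-k)-1$, an amount that is strictly increasing in $n$. An index $n$ with $k+1\le n<q_k$ is no better than $q_k$ for $k$. It is therefore strictly worse than $q_k$ for $k+1$, and cannot equal $p_{k+1}$.

Finally, \eqref{eq:mono} is strict for any $k$ at which $u_k$ is smallest, since then $q_k=k<p_{k+1}$. Summing \eqref{eq:count} over one period yields
\[
L=\sum_{k=0}^{L-1}\ell_k<\sum_{k=0}^{L-1}(p_{k+1}-p_k)=p_L-p_0=L,
\]
a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Sufficiency in Theorem \ref{th:main}]
Fix an $\eps$ that is not a root of any of the finitely many polynomials in Lemma~\ref{le:spark}. Then $\mathbf A_\Gamma$ is injective whenever $|\Gamma|\le L$. Let $\sqrt L\,\alpha>0$ be the smallest singular value occurring among the $\mathbf A_\Gamma$ with $|\Gamma|=L$, and let $\sqrt L\,\beta$ be the largest singular value of $\mathbf A$. Lemma~\ref{le:norm} gives
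\begin{equation}
\alpha\|H\|_\Hc\le\|Hx\|\le\beta\|H\|_\Hc,\qquad H\in\mathcal X(1).
\label{eq:bounds}
\end{equation}
If $\lfloor\Delta L\rfloor\le L/2$ and $H_1,H_2\in\X$, then $H_1-H_2$ occupies at most $L$ cells. Applying \eqref{eq:bounds} to it gives \eqref{eq:stable}.
\end{IEEEproof}

This completes the proof of Theorem~\ref{th:main}. As observed in \cite{Mal}, the determinants have algebraic coefficients, so any transcendental $\eps$ will do. One may take $c_r=e^{-r^2}$, for example.

\section{Identification for Almost All $H\in\X$}

The following is the subspace argument of \cite{HB11}, with the stability estimate written out.

\begin{IEEEproof}[Proof of Theorem \ref{th:aa}]
Take $x,\alpha,\beta$ from Section~\ref{sec:suff}. By Lemma~\ref{le:norm}, the upper bound holds on all of $\Hc_{M_\Sigma}$. Since there are finitely many support regions, it suffices to prove a lower bound for $H_2\in\Hc_{M_\Theta}$ with $\Theta$ fixed and $|\Theta|<L$. Let $\mathbf s_1,\mathbf s_2$ be the vectors of cell functions of $H_1,H_2$, and let $\Gamma$ index the nonzero cell functions of $H_1$. If $\Gamma\subseteq\Theta$, then \eqref{eq:bounds} applies to $H_1-H_2$.

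Otherwise, pick $\gamma\in\Gamma\setminus\Theta$. The columns of $\mathbf A_{\Theta\cup\{\gamma\}}$ are independent, so some unit vector $\mathbf w$ is orthogonal to the columns indexed by $\Theta$ but not to column $\gamma$. Then $\mathbf w^H\mathbf A\mathbf s_2=0$, whereas $\mathbf w^H\mathbf A\mathbf s_1\ne0$ in $L^2(U)$ because $H_1$ is generic. By Lemma~\ref{le:norm},
\[
\|H_1x-H_2x\|\ge d:=L^{-1/2}\|\mathbf w^H\mathbf A\mathbf s_1\|_{L^2(U)}>0,
\]
where $d$ depends only on $H_1$ and $\Theta$. Applying \eqref{eq:bounds} to $H_1$ and $H_2$ separately, we conclude that
\begin{align*}
\alpha\|H_1-H_2\|_\Hc&\le\|H_1x\|+\|H_2x\|\\
&\le\big(1+2\|H_1x\|/d\big)\,\|H_1x-H_2x\| .
\end{align*}
\end{IEEEproof}

\appendix

\begin{IEEEproof}[Proof of Lemma \ref{le:norm}]
Inserting \eqref{eq:probe} into \eqref{eq:weak} gives an absolutely convergent expression, and Fubini's theorem shows that $Hx$ is the function
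\[
y(t)=\sum_{n\in\Z}c_n\int_0^1s_H(t-n,\nu)\,e^{j2\pi\nu t}\,d\nu .
\]
Evaluate it at $t+p+rL$, where $t\in[0,1)$, $0\le p<L$, and $r\in\Z$. Only the terms $n=p+rL-k$ with $0\le k<L$ contribute. Splitting the integral by $\nu=f+m/L$ gives
\[
y(t+p+rL)=\int_0^{1/L}[\mathbf A\mathbf s(t,f)]_p\,e^{j2\pi f(p+rL)}\,df .
\]
For fixed $p$, the functions $\sqrt L\,e^{-j2\pi f(p+rL)}$, $r\in\Z$, form an orthonormal basis of $L^2[0,1/L)$. Hence, for almost every $t$,
\[
\sum_{r\in\Z}|y(t+p+rL)|^2=\frac1L\int_0^{1/L}\big|[\mathbf A\mathbf s(t,f)]_p\big|^2df .
\]
Now sum over $p$ and integrate over $t\in[0,1)$.
\end{IEEEproof}

\end{document}
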